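\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\title{Hub Labeling Is Instance-Optimal\\ among Two-Probe Distance Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximation algorithms for Hub Labeling compete with the best hub labeling. We show that they also compete with a much larger class of data structures. A two-probe scheme stores arbitrary real numbers and obtains each distance from two of them by an arbitrary algebraic computation. The class includes the Steiner labelings of Cohen, Halperin, Kaplan and Zwick, which can be polynomially smaller than hub labelings.

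We prove that such savings vanish under arbitrarily small noise. For every undirected graph and almost every choice of edge lengths, any two-probe labeling can be replaced by a hub labeling in which each label grows by a factor of at most $O(\log^5 n)$. For centralized two-probe oracles, the total size grows by a factor of at most $O(\log^7 n)$. For Steiner labelings, $O(\log^2 n)$ random bits in each length suffice.

As a result, the optimal two-probe scheme for a generic instance can be approximated within a polylogarithmic factor in polynomial time. Also, two-probe oracles for weighted graphs of maximum degree three need $n^2/2^{O(\sqrt{\log n})}$ numbers in the worst case.
\end{abstract}

\section{Introduction}

Hub labeling, due to Cohen, Halperin, Kaplan and Zwick~\cite{CHKZ}, is one of the fastest known methods for answering distance queries in large networks~\cite{ADGW}. Throughout the paper, $G=(V,E)$ is a connected undirected graph with $n\ge2$ vertices, positive edge lengths $l(e)$, and shortest-path metric $d$.

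\begin{definition}[Hub labeling]
A hub labeling assigns a set $H_u\subseteq V$ to each vertex $u$ so that, for all $u,v\in V$, some shortest path between $u$ and $v$ meets $H_u\cap H_v$. Its $\ell_p$-cost is the $\ell_p$-norm of $(|H_u|)_{u\in V}$.
\end{definition}

Vertex $u$ stores $d(u,w)$ for each $w\in H_u$. Every distance is then the sum of two stored numbers, one from each endpoint.

Good hub labelings can be found efficiently. The minimum cost can be approximated within $O(\log n)$ for $p=1$~\cite{CHKZ} and for every $p\in[1,\infty]$~\cite{BGGN}. Angelidakis, Makarychev and Oparin~\cite{AMO} proved a matching hardness result for $p\in\{1,\infty\}$. They also pointed out that measured lengths are noisy, which makes shortest paths unique. For such graphs and fixed $p<\infty$, they obtained the ratio $O(\log D)$, where $D$ is the largest number of edges on a shortest path.

These guarantees compare one hub labeling with another. They leave open whether we should be storing distances to vertices in the first place. Cohen et al.\ already proposed a more general format. In a \emph{Steiner labeling}, hubs are abstract objects, a vertex $u$ stores an arbitrary real number $a_u(z)$ for each of its hubs $z$, and $d(u,v)$ is the minimum of $a_u(z)+a_v(z)$ over the common hubs. One can also let the query subtract, as landmark methods do~\cite{GH,Storandt}. This freedom can be worth a polynomial factor. In the complete graph with unit lengths, one Steiner hub with value $1/2$ replaces $\Omega(n)$ ordinary hubs per vertex. Wang~\cite{Wang} recently studied the value of Steiner hubs on products of metrics. He showed that they do not change the exponent of the label size on hypercubes, and that they reduce the total size from $n^{3/2-o(1)}$ to $n^{1+o(1)}$ on certain Hamming graphs. To our knowledge, no polylogarithmic bound on their value was known for a class of instances that allows arbitrary underlying graphs.

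We study a model that contains all of these variants.

\begin{definition}[Two-probe schemes]
A \emph{two-probe labeling} assigns a finite list $L_u$ of real numbers to each vertex $u$ so that, for all $u\ne v$, there are $c\in L_u$ and $c'\in L_v$ such that $d(u,v)$ is algebraic over the field $\Q(c,c')$. It is \emph{additive} if we can always have $d(u,v)=\pm c\pm c'$. A \emph{two-probe oracle} is defined in the same way, except that $c$ and $c'$ come from a single shared list $L$.
\end{definition}

The stored numbers are unrestricted. The query may apply any arithmetic operations and root extractions to the two numbers that it uses, and the computation may be different for each pair. Choosing the two numbers is free. In particular, the query may compare all entries of the labels and consult any amount of discrete information. We count only the stored real numbers.

We call the lengths \emph{generic} if they are algebraically independent over $\Q$. Adding independent continuous noise of any magnitude makes them generic with probability~1, since there are only countably many polynomials with rational coefficients. Generic lengths give unique shortest paths.

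\paragraph{Our Results.}
Our main theorem says that, on every generic instance, hub labeling is as good as any two-probe scheme up to a polylogarithmic factor. All hidden constants in its statement are absolute.

\begin{theorem}\label{thm:main}
Let $G$ have generic lengths.
\begin{enumerate}
\item For every two-probe labeling $\{L_u\}$, there is a hub labeling with $|H_u|\le O(\log^5 n)\cdot|L_u|$ for every vertex $u$.
\item For every two-probe oracle $L$, there is a hub labeling with $\sum_u|H_u|\le O(\log^7 n)\cdot|L|$.
\end{enumerate}
\end{theorem}

For additive labelings, and hence for Steiner labelings, we do not need infinite precision.

\begin{theorem}\label{thm:finite}
Let $\rho\ge1$ be an integer. Suppose that the edge lengths are independent positive random variables, none of which takes any single value with probability more than $n^{-21\rho}$. With probability at least $1-1/n$, for every additive two-probe labeling $\{L_u\}$ there is a hub labeling with
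\[
|H_u|\le O\bigl(n^{2/\rho}\rho^2\log^3 n\bigr)\cdot|L_u|\qquad\text{for every vertex }u.
\]
\end{theorem}

Thus $O(\log^2 n)$ random low-order bits per edge limit the value of Steiner hubs to a factor of $O(\log^5 n)$. For fixed $\varepsilon>0$, $O(\varepsilon^{-1}\log n)$ bits limit it to $O(n^\varepsilon)$. We obtain the following consequences.
\begin{enumerate}
\item The known algorithms for Hub Labeling are polylogarithmic approximations to the best two-probe scheme on generic instances (Corollary~\ref{cor:alg}).
\item Bidirectional search with fixed search spaces cannot beat hub labels by more than a polylogarithmic factor on generic instances, even if it runs in an arbitrary auxiliary graph (Remark~\ref{rem:search}).
\item Lower bounds for hub labelings extend to two-probe oracles. From the construction of Kosowski, Uzna\'nski and Viennot~\cite{KUV}, we get a nearly quadratic lower bound for graphs that have only $O(n)$ edge lengths (Corollary~\ref{cor:sparse}).
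\end{enumerate}
A logarithmic loss in Theorem~\ref{thm:main} is necessary (Remark~\ref{rem:path}). Our results do not cover queries that combine three or more stored numbers. They also do not determine the optimal bit length of general distance labels in sparse graphs, for which the best known lower bound is $\Omega(\sqrt n)$~\cite{GPPR}.

\paragraph{Organization and overview of results.}
Section~\ref{sec:prelim} collects three standard tools. The proof of Theorem~\ref{thm:main} then has three steps.

First, we differentiate the stored numbers with respect to the edge lengths. Each number becomes a vector in $\R^E$, and each shortest path becomes a linear combination of two such vectors.

Second, we simplify the vectors. We form a graph whose nodes are the stored numbers and whose edges are the queries, and cover it by clusters of logarithmic radius. Inside a cluster, every vector can be replaced by a combination of $O(\log n)$ shortest paths. These two steps are in Section~\ref{sec:main}.

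The third step, in Section~\ref{sec:hubs}, is the heart of the paper. Suppose that the shortest path from $u$ to $v$ is the sum of two vectors, each a combination of a few shortest paths. We show that $u$ and $v$ can pick a common hub when each sees only its own vector. If the branching points of the two vectors interleave along the path, they act as pre-hubs in the sense of~\cite{AMO}. Otherwise, the vectors must cancel along a detour that leaves the path. This detour lets $u$ and $v$ agree on the root of a shortest-path tree, and a hub labeling of that tree supplies the hub.

Section~\ref{sec:finite} treats lengths of finite precision, and Section~\ref{sec:lower} gives the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
Logarithms are to base 2. Whenever shortest paths are unique, we write $P_{xy}$ for the shortest path between $x$ and $y$, and $T_h$ for the shortest-path tree rooted at $h$. In that case, a nonempty intersection of two shortest paths is a subpath of both, possibly a single vertex. For a path $P$, the vector $\one_P\in\R^E$ is the indicator of its edges, so $d(x,y)=\langle\one_{P_{xy}},l\rangle$. The vertices of a path other than its ends are its \emph{inner} vertices.

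\subsection{Records and tree labelings}
Assume that shortest paths are unique. Given a linear order $\pi$ on $V$, let
\[
R(x,y)=\{w\in P_{xy}:\ w\text{ is the $\pi$-first vertex of }P_{xw}\}
\]
be the set of \emph{records} that we meet when walking from $x$ to $y$. Note that $x\in R(x,y)$. Records of a random order are what~\cite{AMO} use to round pre-hubs; see also~\cite{KV}.

\begin{lemma}\label{lem:records}
There is an order $\pi$ such that $|R(x,y)|\le4\log n$ for all $x,y$.
\end{lemma}
\begin{proof}
For a uniformly random $\pi$, the $i$-th vertex of $P_{xy}$ is a record with probability $1/i$, independently for different $i$. Hence the expectation of $2^{|R(x,y)|}$ is at most $\prod_{i\le n}(1+1/i)=n+1$. By Markov's inequality and a union bound, some pair violates the bound with probability at most $n^2(n+1)/n^4<1$.
\end{proof}

We fix such an order. We also use Peleg's labeling of trees~\cite{Peleg}. Choosing a balanced separator vertex as a hub and recursing gives a hub labeling of any $n$-vertex tree with at most $1+\log n$ hubs per vertex. For each $h\in V$, we fix such a labeling $\{C_h(x)\}_{x\in V}$ of the tree $T_h$. Thus $C_h(x)\cap C_h(y)$ meets the path between $x$ and $y$ in $T_h$.

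\subsection{Sparse covers}
The next lemma is a version of the ball-growing argument of Awerbuch~\cite{Awerbuch}. A \emph{cluster of radius $\rho$} in a multigraph is a subgraph together with a rooted spanning tree of that subgraph of depth at most $\rho$.

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a loopless multigraph with fewer than $n^2$ edges, and let $\rho\ge1$ be an integer. The edges of $\Gamma$ can be partitioned into clusters of radius $\rho$ so that each node lies in $O(n^{2/\rho}\log n)$ clusters.
\end{lemma}
\begin{proof}
Let $g=n^{2/\rho}$. We work in rounds. A round starts with the graph of all unassigned edges. Pick a non-isolated node of the current graph as a root, and let $E_i$ be the set of edges that have an end within distance $i-1$ of it. Since $|E_1|\ge1$ and $|E_{\rho+1}|<g^\rho$, some $i\le\rho$ satisfies $|E_{i+1}|\le g|E_i|$. Make $E_i$ a cluster, with its breadth-first tree, and delete its nodes for the rest of the round. This deletes exactly the edges of $E_{i+1}$. Repeat until no edges remain.

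The clusters of one round are node-disjoint and contain at least a $1/g$ fraction of the unassigned edges. After $\lceil2g\ln n\rceil$ rounds, all edges are assigned.
\end{proof}

\section{From combinations of paths to hubs}\label{sec:hubs}
In this section, we assume only that shortest paths are unique.

\begin{definition}
An \emph{$r$-sum} is a vector $\varphi\in\R^E$ together with a representation of it as a real linear combination of at most $r$ vectors $\one_{Q_i}$, where the $Q_i$ are shortest paths. Its set of \emph{joints} $J(\varphi)$ consists of the ends of all nonempty intersections $Q_i\cap Q_j$, including those with $i=j$.
\end{definition}

We say that a vector is \emph{flat} at a vertex $x$ if it vanishes on all edges at $x$, or if it is nonzero on exactly two edges at $x$ and has the same value on both.

\begin{claim}\label{cl:joints}
An $r$-sum is flat at every vertex that is not a joint. Each $Q_i$ contains at most $2r$ joints.
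\end{claim}
\begin{proof}
If $x$ is not a joint, then $x$ is an inner vertex of $Q_i\cap Q_j$ for any two paths $Q_i,Q_j$ through $x$. So all paths through $x$ use the same two edges at $x$, and the first statement follows.

Now let $x\in Q_i$ be an end of $Q_j\cap Q_k$. If $x$ were an inner vertex of both $Q_i\cap Q_j$ and $Q_i\cap Q_k$, it would be an inner vertex of $Q_j\cap Q_k$. Hence $x$ is an end of one of the at most $r$ intersections that involve $Q_i$.
\end{proof}

We now associate a set of hubs with an $r$-sum $\varphi$ and a vertex $u$. Let $X=J(\varphi)\cup\{u\}$.

\emph{Segments.} Cut each $Q_i$ at the vertices of $X$. Each piece is a shortest path with both ends in $X$ and no inner vertex in $X$, and $\varphi$ is constant on its edges. A piece on which $\varphi$ is nonzero is a \emph{segment}. There are at most $2r^2$ segments, and they cover the support of $\varphi$. At an inner vertex of a segment, $\varphi$ is nonzero exactly on the two edges of that segment.

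\emph{Corners and strands.} The \emph{corners} are $u$ and the vertices at which $\varphi$ is not flat. All corners lie in $X$. Every other vertex meets zero or two edges of the support. So the support splits into maximal trails, possibly closed, that have no corner in their interior. We call them \emph{strands}. A strand contains at most two corners, and each segment lies in a single strand. Unlike a segment, a strand need not be a shortest path.

\begin{definition}\label{def:H}
The set $H(u,\varphi)$ is the union of the following sets.
\begin{enumerate}
\item[(a)] The sets $R(x,u)$ for $x\in X$.
\item[(b)] For each segment $P_{ao}$, the sets $C_h(x)$, where $h\in R(a,o)\cup R(o,a)$ and $x$ is $a$, $o$, or a corner of the strand that contains the segment.
\end{enumerate}
\end{definition}

For $r\ge1$, Lemma~\ref{lem:records} and Claim~\ref{cl:joints} give
\begin{equation}\label{eq:size}
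X\subseteq H(u,\varphi),\qquad |X|=O(r^2),\qquad |H(u,\varphi)|=O(r^2\log^2 n).
\end{equation}
The set $H(u,\varphi)$ does not change if we multiply $\varphi$ by a nonzero scalar.

\begin{lemma}\label{lem:hub}
Let $u\ne v$, and let $\varphi,\varphi'$ be $r$-sums with $\one_{P_{uv}}=\alpha\varphi+\alpha'\varphi'$ for some nonzero $\alpha,\alpha'\in\R$. Then $H(u,\varphi)\cap H(v,\varphi')$ contains a vertex of $P_{uv}$.
\end{lemma}
\begin{proof}
Let $P=P_{uv}$. After scaling, we have $\one_P=\varphi+\varphi'$. Order the vertices of $P$ from $u$ to $v$. Let $X=J(\varphi)\cup\{u\}$ and $X'=J(\varphi')\cup\{v\}$. Segments, corners and strands of $\varphi$ are taken with respect to $u$, and those of $\varphi'$ with respect to $v$. We first show that a segment of one vector cannot turn off $P$ without creating a corner of the other.

\begin{claim}\label{cl:turn}
Let $x$ be an inner vertex both of $P$ and of a segment $\sigma$ of $\varphi$. If exactly one of the two edges of $\sigma$ at $x$ belongs to $P$, then $\varphi'$ is not flat at $x$.
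\end{claim}
\begin{proof}
Let $f,f'$ be the edges of $P$ at $x$, and let $f,g$ be the edges of $\sigma$ at $x$. Let $t\ne0$ be the value of $\varphi$ on $\sigma$. Then $\varphi'(f)=1-t$, $\varphi'(f')=1$ and $\varphi'(g)=-t$. If $t\ne1$, all three values are nonzero. If $t=1$, two of them are $1$ and $-1$.
\end{proof}

Let $a$ be the last vertex of $P$ in $X$, and let $b$ be the first vertex of $P$ in $X'$. They exist since $u\in X$ and $v\in X'$.

\medskip\noindent\textbf{Case $b\le a$.}
The $\pi$-first vertex of $P_{ba}$ belongs to both $R(a,u)$ and $R(b,v)$. By Definition~\ref{def:H}(a), it is a common hub.

\medskip\noindent\textbf{Case $a<b$.}
Take an edge $e$ of $P_{ab}$. We have $\varphi(e)+\varphi'(e)=1$. The situation is symmetric under reversing $P$ and exchanging $\varphi$ with $\varphi'$, so we may assume that $\varphi(e)\ne0$. Let $\sigma$ be a segment of $\varphi$ that contains $e$. Write $\sigma\cap P=P_{xy}$ with $x<y$. Since this subpath contains $e$, we have $x<b$ and $y>a$.

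\emph{The segment starts at $a$.} The vertex $a\in X$ is not an inner vertex of $\sigma$, so $x\ge a$. Suppose that $x>a$. Then $a<x<b$, so $x$ is an inner vertex of $P$ that belongs to neither $X$ nor $X'$. Since $x\notin X$, it is an inner vertex of $\sigma$. By Claim~\ref{cl:turn}, $\varphi'$ is not flat at $x$, which contradicts $x\notin X'$. Hence $x=a$, and $\sigma=P_{ao}$ for some $o\in X$.

\emph{The segment leaves $P$ at a corner of $\varphi'$.} Since $y>a$, we have $y\notin X$. Thus $y$ is an inner vertex of $\sigma$, and the \emph{detour} $P_{yo}\subseteq\sigma$ has at least one edge and meets $P$ only at $y$. Either $y=v$, or Claim~\ref{cl:turn} shows that $\varphi'$ is not flat at $y$. In both cases, $y$ is a corner of $\varphi'$. In particular, $y\in X'$.

\emph{Both vectors contain the detour.} On every edge outside $P$ we have $\varphi'=-\varphi$. Therefore $\varphi'$ is nonzero on the detour, and at each inner vertex of the detour it is flat and supported on the two detour edges. So the detour lies in one strand of $\varphi'$, and $y$ is a corner of this strand.

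Let $\sigma'$ be a segment of $\varphi'$ that contains the detour edge at $o$. It lies in the same strand. Walk along $\sigma'$ from $o$ through this edge. The walk must follow the detour until $\sigma'$ ends, which happens at the latest at $y\in X'$. Hence $\sigma'=P_{zz'}$ for some $z\in P_{yo}$, and $P_{zo}\subseteq\sigma'$.

\emph{A common tree.} Let $h$ be the $\pi$-first vertex of $P_{zo}$. Then $h\in R(o,a)$ and $h\in R(z,z')$. Applying Definition~\ref{def:H}(b) to $\sigma$ and to $\sigma'$, we get
\[
C_h(a)\subseteq H(u,\varphi)\qquad\text{and}\qquad C_h(y)\subseteq H(v,\varphi').
\]
The vertices $a,y,h$ appear in this order on the shortest path $\sigma$, possibly with $y=h$. So the path between $a$ and $y$ in $T_h$ is $P_{ay}\subseteq P$. The set $C_h(a)\cap C_h(y)$ contains a vertex of this path, and that vertex is a common hub.
\end{proof}

\section{Two-probe schemes with generic lengths}\label{sec:main}

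\subsection{Simplifying a cluster}\label{sec:cluster}
A \emph{probe graph} is a loopless multigraph whose edges correspond to distinct pairs of vertices of $G$. An edge $f$ with ends $c,c'$ carries the shortest path $P_f$ of its pair and two nonzero real coefficients, $\alpha_f$ at $c$ and $\alpha'_f$ at $c'$. We would like to assign to each node $c$ a vector $\varphi_c$, built from few paths, so that
\begin{equation}\label{eq:goal}
\one_{P_f}=\alpha_f\varphi_c+\alpha'_f\varphi_{c'}.
\end{equation}
We do this separately for each cluster.

Fix a cluster of radius $\rho$ with root $c_0$. Along the edges of its tree, equation~\eqref{eq:goal} determines all vectors from the vector at the root. To record this, set $\lambda_{c_0}=1$ and $\psi_{c_0}=0$. If a tree edge $f$ joins $c$ to its parent $c'$, set
\[
\lambda_c=-\frac{\alpha'_f}{\alpha_f}\,\lambda_{c'},\qquad
\psi_c=\frac{\one_{P_f}-\alpha'_f\psi_{c'}}{\alpha_f}.
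\]
Each $\psi_c$ is a $\rho$-sum. For every edge $f$ of the cluster, with ends $c,c'$, define
\[
\mu_f=\alpha_f\lambda_c+\alpha'_f\lambda_{c'},\qquad
\chi_f=\one_{P_f}-\alpha_f\psi_c-\alpha'_f\psi_{c'}.
\]
Each $\chi_f$ is a $(2\rho+1)$-sum. We call the cluster \emph{consistent} if there is a vector $\gamma\in\R^E$ such that $\chi_f=\mu_f\gamma$ for all its edges $f$. The two cases in the next proof correspond to the balanced and unbalanced cases in the theory of gain graphs~\cite{Zaslavsky}.

\begin{lemma}\label{lem:cluster}
For a consistent cluster of radius $\rho$, there are $(3\rho+1)$-sums $\varphi_c$ that satisfy~\eqref{eq:goal} on all edges of the cluster.
\end{lemma}
\begin{proof}
If all $\mu_f$ are zero, then all $\chi_f$ are zero and we may take $\gamma=0$. Otherwise $\gamma=\chi_f/\mu_f$ for some edge $f$. In both cases, $\gamma$ is a $(2\rho+1)$-sum. Set $\varphi_c=\lambda_c\gamma+\psi_c$. For every edge $f$ of the cluster,
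\[
\alpha_f\varphi_c+\alpha'_f\varphi_{c'}=\mu_f\gamma+(\one_{P_f}-\chi_f)=\one_{P_f}.\qedhere
\]
\end{proof}

\subsection{Differentiating the stored numbers}
The stored numbers are not given as functions of the lengths. We can nevertheless differentiate them, by the classical argument that algebraic matroids in characteristic zero are linear~\cite{Ingleton}.

\begin{lemma}\label{lem:derive}
If the lengths are generic, there is a map $\nabla:\R\to\R^E$ with the following property. Whenever $d(u,v)$ is algebraic over $\Q(c,c')$, we have $\one_{P_{uv}}=\alpha\nabla c+\alpha'\nabla c'$ for some $\alpha,\alpha'\in\R$.
\end{lemma}
\begin{proof}
The field generated over $\Q$ by the lengths is a field of rational functions, so it has partial derivatives $\partial_e=\partial/\partial l(e)$. In characteristic zero, a derivation of a field extends to a derivation of any larger field~\cite[Chapter~VIII, \S5]{Lang}. Extend each $\partial_e$ to $\R$ and let $\nabla c=(\partial_e c)_{e\in E}$. Then $\nabla d(u,v)=\one_{P_{uv}}$.

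Take the minimal polynomial of $d(u,v)$ over $\Q(c,c')$ and clear denominators. This gives a polynomial $F\in\Q[X_1,X_2,X_3]$ that vanishes at $(c,c',d(u,v))$. Let $F_1,F_2,F_3$ be the values of its partial derivatives at this point. Minimal polynomials have simple roots in characteristic zero, so $F_3\ne0$. Applying each $\partial_e$ to the equation $F(c,c',d(u,v))=0$ gives $F_1\nabla c+F_2\nabla c'+F_3\one_{P_{uv}}=0$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We call an entry of a list a \emph{cell}, and use the same letter for a cell and for the number in it. For each pair $u\ne v$, fix two cells $c,c'$ that determine $d(u,v)$, and fix $\alpha,\alpha'$ as in Lemma~\ref{lem:derive}.

If $\alpha=0$, or $\alpha'=0$, or the two cells coincide, then $\one_{P_{uv}}$ is a multiple of the gradient of one of the two cells. We call the pair \emph{degenerate} and charge it to that cell. Indicator vectors of different paths are not proportional, so each cell is charged at most once.

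Every other pair becomes an edge between its two cells, with coefficients $\alpha,\alpha'$. We apply Lemma~\ref{lem:cover} to this probe graph with $\rho=\lceil\log n\rceil$. Each cell then lies in $O(\log n)$ clusters. In a cluster with root $c_0$, induction along the tree gives $\nabla c=\lambda_c\nabla c_0+\psi_c$. Substituting this into $\one_{P_f}=\alpha_f\nabla c+\alpha'_f\nabla c'$, we get $\chi_f=\mu_f\nabla c_0$ for every edge $f$. So every cluster $K$ is consistent. Let $\varphi^K_c$ be the $r$-sums given by Lemma~\ref{lem:cluster}, where $r=3\rho+1=O(\log n)$.

\medskip\noindent\textbf{Labelings.}
Start with $H_u=\{u\}$. If a degenerate pair $\{u,v\}$ is charged to a cell of $L_u$, add $v$ to $H_u$. For each cell $c$ of $L_u$ and each cluster $K$ that contains $c$, add $H(u,\varphi_c^K)$ to $H_u$. A degenerate pair is covered by one of its endpoints. Any other pair is an edge of some cluster, and is covered by~\eqref{eq:goal} and Lemma~\ref{lem:hub}. By~\eqref{eq:size}, each cell contributes $O(\log n)\cdot O(r^2\log^2 n)=O(\log^5 n)$ hubs. Since $L_u$ is nonempty, the first statement follows.

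\medskip\noindent\textbf{Oracles.}
Start with $H_u=\{u\}$, and cover each degenerate pair by one additional hub. For each cell $c$, each cluster $K$ that contains $c$, and each joint $x\in J(\varphi_c^K)$, add $H(x,\varphi_c^K)$ to $H_x$.

Consider a nondegenerate pair $\{u,v\}$. Its cluster gives $\one_{P_{uv}}=\alpha\varphi+\alpha'\varphi'$. The left side is nonzero on exactly one edge at $u$. This is impossible for a sum of two vectors that are flat at $u$. Indeed, if their supports at $u$ coincide, then the sum is flat. Otherwise, the sum is nonzero on the symmetric difference of these supports, which has at least two edges. By Claim~\ref{cl:joints}, $u\in J(\varphi)\cup J(\varphi')$, and the same holds for $v$.

If $u$ and $v$ are joints of the same vector, then $v\in H_u\cap H_v$ by~\eqref{eq:size}. Otherwise one is a joint of $\varphi$ and the other is a joint of $\varphi'$, and Lemma~\ref{lem:hub} applies. Thus we have a hub labeling.

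Each cell contributes $O(\log n)\cdot O(r^2)\cdot O(r^2\log^2 n)=O(\log^7 n)$ hubs. It remains to account for the $n$ initial hubs. The $n-1$ shortest paths from a fixed vertex have linearly independent indicator vectors, and these lie in the span of the gradients of the cells. Hence $|L|\ge n-1$, and the second statement follows.
\end{proof}

Define the $\ell_p$-cost of a two-probe labeling as the $\ell_p$-norm of $(|L_u|)_{u\in V}$. Since the first part of Theorem~\ref{thm:main} bounds each label separately, it applies to every $p$. Combining the theorem with the algorithms of~\cite{AMO,BGGN}, which only need to know the shortest paths, we get the following.

\begin{corollary}\label{cor:alg}
Given the shortest paths of a graph with generic lengths, we can find in polynomial time a hub labeling whose $\ell_p$-cost is within a factor $O(\log^6 n)$ of the minimum $\ell_p$-cost of a two-probe labeling, for any $p\in[1,\infty]$. For fixed $p<\infty$, the factor is $O(\log^5 n\log D)$. For $p=1$, the cost is also within a factor $O(\log^7 n\log D)$ of the minimum size of a two-probe oracle.
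\end{corollary}

\begin{remark}\label{rem:search}
Consider a bidirectional search in an auxiliary directed graph with arbitrary extra vertices and arbitrary arc lengths. Suppose that the forward search space $F_u$ depends only on $u$, the backward search space $B_v$ depends only on $v$, and $d(u,v)$ is the smallest sum of a forward and a backward distance at a common node. The distances found in $F_u$ and $B_u$ form an additive two-probe label of $u$. For generic lengths, there is therefore a hub labeling with $|H_u|\le O(\log^5 n)(|F_u|+|B_u|)$.
\end{remark}

\section{Lengths of finite precision}\label{sec:finite}
For additive labelings, it is enough to exclude short accidental relations among distances. A \emph{signed $k$-sum} is a sum of at most $k$ terms $\pm\one_{P_{xy}}$, with repetitions allowed. We call the lengths \emph{$k$-generic} if shortest paths are unique and every signed $k$-sum $\chi$ with $\langle\chi,l\rangle=0$ is the zero vector. The next proof follows the isolation lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV}.

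\begin{lemma}\label{lem:isolate}
Let $k\ge2$. If the lengths are independent and none of them takes any single value with probability more than $1/W$, then they are $k$-generic with probability at least $1-n^{3k+2}/W$.
\end{lemma}
\begin{proof}
Fix an edge $e$ and the lengths of all other edges. As a function of $t=l(e)$, each distance has the form $\min(A+t,B)$. Here the first term is the length of the best path that uses $e$, and the second is the length of the best path that avoids $e$. One of them may be infinite. If a pair has two shortest paths, then $A+t=B$ for some edge $e$. So uniqueness fails with probability at most $n^2|E|/W$.

Now fix a list of at most $k$ vertex pairs with signs. There are at most $n^{2k}$ such lists. The signed sum of their distances is a piecewise linear function of $t$ with at most $k+1$ pieces. When shortest paths are unique, its slope at $t$ is $\chi(e)$, where $\chi$ is the corresponding signed sum of paths. Each piece with nonzero slope has at most one zero. Hence the probability that shortest paths are unique, $\langle\chi,l\rangle=0$ and $\chi(e)\ne0$ is at most $(k+1)/W$.

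By a union bound over edges and lists, the total failure probability is at most
\[
\bigl(n^2+(k+1)n^{2k}\bigr)|E|/W\le(k+2)\,n^{2k+2}/W\le n^{3k+2}/W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $k=4\rho+2$. Since $3k+3\le21\rho$, the lengths are $k$-generic with probability at least $1-1/n$. Assume that they are, and take any additive labeling. Form a probe graph with one edge $f$ for each pair $u\ne v$, where $d(u,v)=\alpha_fc+\alpha'_fc'$ and $\alpha_f,\alpha'_f\in\{\pm1\}$. Cover it using Lemma~\ref{lem:cover}.

We show that every cluster is consistent. In the notation of Section~\ref{sec:cluster}, we have $\lambda_c\in\{\pm1\}$ and $\mu_f\in\{0,\pm2\}$, and each $\chi_f$ is a signed $(2\rho+1)$-sum. Induction along the tree gives $c=\lambda_cc_0+\langle\psi_c,l\rangle$. Therefore
\[
\langle\chi_f,l\rangle=\mu_fc_0\qquad\text{for every edge $f$ of the cluster.}
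\]
If $\mu_f=0$, then $\chi_f=0$ because the lengths are $k$-generic. If $\mu_f$ and $\mu_{f'}$ are both nonzero, then $2(\chi_f/\mu_f-\chi_{f'}/\mu_{f'})$ is a signed $k$-sum orthogonal to $l$, so it is zero. Thus all vectors $\chi_f/\mu_f$ with $\mu_f\ne0$ are equal, and the cluster is consistent.

We now build the sets $H_u$ as in the first part of Theorem~\ref{thm:main}. There are no degenerate pairs. Each cell lies in $O(n^{2/\rho}\log n)$ clusters and, by~\eqref{eq:size}, contributes $O(\rho^2\log^2 n)$ hubs for each of them.
\end{proof}

\section{Lower bounds}\label{sec:lower}
A sufficiently small perturbation of the lengths only breaks ties: every new shortest path was a shortest path before. A hub labeling for the perturbed lengths is therefore also a hub labeling for the original ones. By Theorem~\ref{thm:main}, every lower bound for hub labelings of a graph extends, up to polylogarithmic factors, to two-probe schemes for its small generic perturbations. For example, such a perturbation raises the size of the best Steiner labeling of the Hamming graphs in~\cite{Wang} from $n^{1+o(1)}$ to at least $n^{3/2-o(1)}$.

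\begin{corollary}\label{cor:sparse}
For infinitely many $n$, there is an $n$-vertex graph of maximum degree three, with lengths in $[1,1+1/n]$, on which every two-probe oracle stores at least $n^2/2^{O(\sqrt{\log n})}$ numbers.
\end{corollary}
\begin{proof}
Kosowski, Uzna\'nski and Viennot~\cite[Theorem~1.1]{KUV} constructed unweighted graphs of maximum degree three in which every hub labeling has total size at least $n^2/2^{O(\sqrt{\log n})}$. Give such a graph generic lengths in $[1,1+1/n]$. A path with $j<n$ edges has length in $[j,j+1)$, so every shortest path is also shortest in the unweighted graph. Apply the second part of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:path}
The factors in Theorem~\ref{thm:main} cannot be $o(\log n)$. On a path with any lengths, each vertex can store its position, and the query subtracts. Now take a hub labeling of a path with $n=2^k$ vertices. Either every vertex of the left half has a hub in the right half, or every vertex of the right half has a hub in the left half; otherwise some pair is not covered. Recursing on both halves gives at least $\frac12n\log n$ hubs.
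\end{remark}

Genericity cannot be weakened to uniqueness of shortest paths, as the complete graph with unit lengths shows. It remains open what the correct power of the logarithm is, and whether the first part of Theorem~\ref{thm:main} holds when the query combines a constant number of entries from each label.

\end{document}
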